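\documentclass[12pt,headings=big]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}

\title{Effective zero-free regions \\ for classical gases \\ with interactions of arbitrary range}
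\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a repulsive gas in $\R^d$ has no Lee--Yang zeros near an interval of activities $[0,\lambda]$ as soon as its density fluctuations are bounded, uniformly over all inhomogeneous activities at most $\lambda$. The Mayer function $f$ is only assumed to be integrable. As a consequence, the pressure is analytic as long as $1+\lambda\hat f$ is positive, and there are potentials with power-law tails that have no phase transition at any activity.

The proof rests on an estimate for multi-affine polynomials that involves neither a graph nor a metric. A zero-free region at the origin extends along the positive axis, with a radius given explicitly by the integral of the susceptibility. Both results come from closed systems of differential inequalities.
\end{abstract}

\section{Introduction}\label{sec:intro}

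Let $\phi:\R^d\to[0,+\infty]$ be an even measurable pair potential, let $f=1-e^{-\phi}$ be its Mayer function, and assume that $C_f:=\int f$ is finite. For a bounded measurable activity $z:\R^d\to\C$ with bounded support, the partition function is
\[\Xi(z)=\sum_{n\ge0}\frac1{n!}\int\prod_{i<j}\big(1-f(u_i-u_j)\big)\prod_{i}z(u_i)\dd u_1\cdots\mathrm{d}u_n.\]
Since Yang and Lee \cite{YL}, one rules out phase transitions by finding a complex neighborhood of the physical activities, independent of the volume, on which $\Xi$ has no zero. Such a neighborhood controls the derivatives of $\log\Xi$ of every order. The second derivative measures the fluctuations of the density. We study the converse problem: \emph{does a bound on the second derivative alone, at real activities, keep the zeros away?} A uniform spectral gap for Glauber dynamics gives such a bound, so this is also a form of a question of Barvinok recorded in \cite{LWYY}, on deducing absence of zeros from rapid mixing.

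Earlier results are of two kinds. The first gives \emph{explicit ranges} of activities. For a general integrable $f$, the Mayer series converges below $1/(eC_f)$, see \cite{Ruelle}. Michelen and Perkins \cite{MP1} proved analyticity up to $e/C_f$, and then replaced $C_f$ by a connective constant \cite{MP2}.

The second kind consists of \emph{transfer principles}. Absence of zeros bounds the two-point function in great generality \cite{AASV,CLV,KVZ}. In the other direction, one classically needs bounds on truncated correlations of all orders \cite{DIS}. Mixing conditions suffice for finite-range lattice systems \cite{DS,SZ}, and there is recent progress on graphs of bounded degree \cite{LWYY,PRR,SS} and for rapidly decaying continuum potentials \cite{GJMPPS}. We know of no general converse for interactions that are merely summable.

We prove estimates which:
\begin{enumerate}
\item ask for nothing beyond the two-point function, once the classical low-activity regime is available,
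\item depend neither on the range of the interaction nor on the number of neighbors of a site,
\item give an explicit radius, and a criterion which is necessary as well as sufficient.
\end{enumerate}
They answer the above question positively for every repulsive potential with $C_f<\infty$, the bound being required for all inhomogeneous activities below a given level (Theorem \ref{theo:gas}).

The strategy is borrowed from Kloeckner's perturbation theory of a simple eigenvalue \cite{K}. He singles out two norms that control all derivatives of the eigendata and shows that they also control their own variation. He then concludes by comparison with an ordinary differential equation and by continuation along a segment. Here $\log\Xi$ plays the part of the eigenvalue, and its normalized Hessian that of the reduced resolvent. We use the strategy twice. One system of inequalities turns an $\ell^2$ bound on the Hessian into an $\ell^\infty$ bound. A second one, coupling the radius of the zero-free region to a Taylor remainder, turns the $\ell^\infty$ bound into absence of zeros.

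Most of the work is done on a finite set $V$, with a polynomial $Z(z)=\sum_{S\subset V}w_S\prod_{v\in S}z_v$ and its derivatives $Z_S=(\prod_{v\in S}\partial_v)Z$. We write $S+v$ for $S\cup\{v\}$ when $v\notin S$. By \emph{pair weights} we mean
\[w_S=\prod_{v\in S}w_v\prod_{\{u,v\}\subset S,\ u\neq v}(1-f_{uv}),\qquad w_v\ge0,\quad f_{uv}=f_{vu}\le1,\quad f_{vv}=1.\]
They have \emph{strength at most $C$} if there are numbers $\nu_u\ge0$ such that $w_{S+u}\le\nu_uw_S$ for all $S\not\ni u$, and $\sum_u\nu_u|f_{uv}|\le C$ for all $v$. Our continuation starts from the classical low-activity theorem (see \cite[Chapter 4]{Ruelle}). We prove it now in the form we need.

\begin{theo*}
Consider pair weights of strength at most $C$, and let $\max_u|z_u|\le1/(3C)$. Then $Z_S(z)\ne0$ whenever $w_S>0$, and whenever $w_{S+v}>0$,
\[\Big|\frac{w_S}{w_{S+v}}\,\frac{Z_{S+v}(z)}{Z_S(z)}-1\Big|\le1.\]
\end{theo*}

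\begin{proof}[Proof (after Kirkwood and Salsburg)]
Let $P$ be the set of points of the polydisc at which $|Z_{S+u}|\le2\nu_u|Z_S|$ for all $S,u$ with $w_{S+u}>0$. It is closed and contains $0$. At a point of $P$, no $Z_S$ with $w_S>0$ vanishes. Otherwise $Z_T$ would vanish for a maximal $T\supset S$ with $w_T>0$, whereas $Z_T\equiv w_T$.

If $w_{S+v}>0$, the form of the weights and Taylor's formula give
\begin{equation}\label{eq:KS}
\frac{w_S}{w_{S+v}}Z_{S+v}(z)=Z_S\big(((1-f_{uv})z_u)_u\big)=\sum_{U\subset V\setminus S}Z_{S\cup U}(z)\prod_{u\in U}(-f_{uv}z_u).
\end{equation}
On $P$, the terms with $U\neq\varnothing$ have total modulus at most $(e^{2/3}-1)|Z_S(z)|$. Since $e^{2/3}<2$, the stated bound holds on $P$, and the inequalities defining $P$ are strict there. So $P$ is also open in the polydisc, and must be all of it.
\end{proof}

\paragraph*{Plan of the paper.}
Section \ref{sec:statements} states the results and compares them with the literature. Section \ref{sec:tools} collects standard tools. Section \ref{sec:derivatives} computes how densities evolve with the activity, and Section \ref{sec:estimates} turns these formulas into differential inequalities. The proofs are completed in Section \ref{sec:proofs}.

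\section{Main results}\label{sec:statements}

\paragraph*{Notation.}
From now on the weights $w_S$ are non-negative, $w_\varnothing>0$, and $w_S>0$ implies $w_T>0$ for all $T\subset S$. They need not be pair weights. A set $S$ is \emph{admissible} if $w_S>0$, and the letter $S$ will always denote such a set. One should think of $Z_S$ as the partition function with particles pinned on $S$. It depends only on the variables indexed by
\[V_S=\{v\notin S: w_{S+v}>0\}.\]

We write $|y|$ for the supremum norm of a vector, and $s+y$ for $(s+y_u)_{u\in V}$ when $s$ is a scalar. For $z\in\C^V$ with $Z_S(z)\neq0$, and for real $s\ge0$, set
\[R_v(S,z)=\frac{\partial_vZ_S(z)}{Z_S(z)},\qquad r_v(S,s)=R_v(S,s),\qquad H_{vu}(S,s)=\partial_u\partial_v\log Z_S(s).\]
We call $R_v$ and $r_v$ the complex and real \emph{densities}. Note that $r_v>0$ exactly when $v\in V_S$. The \emph{influence matrix} is defined by $\Psi_{vu}=H_{vu}/r_v$ for $v\in V_S$, its other rows being zero. It is self-adjoint on $\R^{V_S}$ for the norm $\|y\|_r^2=\sum r_vy_v^2$. The corresponding operator norm is also denoted by $\|\cdot\|_r$.

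\begin{defi}
The \emph{susceptibility} is
\[\chi(s)=\max_{S,v}\sum_u|\Psi_{vu}(S,s)|.\]
The \emph{spectral susceptibility} $\sigma(s)$ is the least non-negative number that bounds from above the eigenvalues of all the matrices $\Psi(S,s)$.
\end{defi}

Both are continuous in $s$, and $\sigma\le\chi$. They are versions of the total influence and of the spectral independence constant of \cite{ALO}.

\begin{defi}
We say that $Z$ has \emph{initial radius} $\rho_0>0$ if for all $|y|\le\rho_0$ and all $S,v$, we have $Z_S(y)\ne0$ and $|R_v(S,y)-r_v(S,0)|\le r_v(S,0)$.
\end{defi}

For pair weights of strength at most $C$, the theorem of the introduction gives $\rho_0=1/(3C)$. Moreover \eqref{eq:KS} gives
\begin{equation}\label{eq:initial}
\Psi_{vu}(S,0)=-f_{uv}\,r_u(S,0)\quad(v\in V_S),\qquad\text{hence}\quad\chi(0)\le C.
\end{equation}

\subsection{Radius estimate}

\begin{theo}\label{theo:radius}
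Assume that $Z$ has initial radius $\rho_0$, and let $\lambda>0$. Set
\[E(s)=\exp\int_0^s\chi,\qquad \rho_*=\frac{\rho_0^2}{8E(\lambda)\big(\rho_0+2\int_0^\lambda E^2\big)}.\]
Then for all $s\in[0,\lambda]$, all $y\in\C^V$ with $|y|\le\rho_*$, and all $S,v$,
\[Z_S(s+y)\neq0\qquad\text{and}\qquad|R_v(S,s+y)-r_v(S,s)|\le\tfrac12r_v(S,s).\]
\end{theo}

\begin{rema}
This is a converse to the theorems of Chen, Liu and Vigoda \cite{CLV}, who bound influences from zero-freeness. The closest result we know in this direction is that of Shao and Shi \cite{SS}, who obtain zero-free regions on graphs of bounded degree from coupling independence. Coupling independence is a stronger requirement than bounded total influence. Theorem \ref{theo:radius} has no degree in it, so it applies to long-range, mean-field and many-body interactions alike. On the other hand it needs $\chi$ on the whole segment, and it concerns zeros in the activities only.
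\end{rema}

\begin{rema}
The initial radius cannot be dispensed with. Take $|V|=n$, $\alpha=n^{-1/2}$ and $w_S=2+\cos(\alpha|S|)$. For $|S|=k$ we have $Z_S(s)=(1+s)^{n-k}A_k$, where
\[A_k=2+\re\Big[e^{i\alpha k}\Big(\frac{1+e^{i\alpha}s}{1+s}\Big)^{n-k}\Big]\in[1,3].\]
The first and second differences of $(A_k)$ are $O(\alpha)$ and $O(\alpha^2)$. Hence the off-diagonal entries of $\Psi$ are $O(1/n)$, and $\chi=O(1)$. However, at the constant activity $z=1+\alpha\zeta$,
\[(1+z)^{-n}Z(z)=2+e^{-1/8}\cos(\sqrt n/2+\zeta/4)+o(1)\]
locally uniformly in $\zeta\in\C$. By Hurwitz's theorem there are zeros within $O(n^{-1/2})$ of $1$.
\end{rema}

\subsection{Regularity and growth estimates}

The susceptibility controls all higher derivatives, as well as its own growth.

\begin{theo}\label{theo:growth}
In the setting of Theorem \ref{theo:radius}, for $k\ge1$, $s\in[0,\lambda]$ and $|y|\le1$,
\[\big|D^{k+1}\log Z_S(s)[y,\dots,y]\big|\le\frac{k!}{2\rho_*^k}\sum_vr_v(S,s)|y_v|.\]
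Moreover, for $s,t\ge0$ and as long as the denominators are positive,
\[\chi(s+t)\le\frac{\chi(s)}{1-t\chi(s)},\qquad\sigma(s+t)\le\frac{\sigma(s)}{1-t\sigma(s)}.\]
\end{theo}

The bound on $\sigma$ is not new: it is a form of the trickle-down theorem, see \cite{AKV,CCCYZ}. We reprove it because it comes from the same computation.

\begin{coro}\label{coro:criterion}
Consider a family of polynomials, on arbitrary finite sets, with a common initial radius. For $\lambda>0$ the following are equivalent, all bounds being uniform over the family:
\begin{enumerate}
\item[(a)] $\chi$ is bounded on $[0,\lambda]$;
\item[(b)] $\int_0^\lambda\chi$ is bounded;
\item[(c)] for some $\rho>0$, we have $Z_S(s+y)\neq0$ and $|R_v(S,s+y)|\le2r_v(S,s)$ for all $S,v$, all $s\in[0,\lambda]$ and all $|y|\le\rho$.
\end{enumerate}
If the non-zero densities $r_v(S,s)$, $s\in[0,\lambda]$, are bounded away from $0$, the bound on $R_v$ can be dropped from (c). If the supremum $\lambda_c$ of the $\lambda$ satisfying (a) is finite, then for each $s<\lambda_c$ the supremum of $\chi(s)$ over the family is at least $1/(\lambda_c-s)$.
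\end{coro}

\begin{rema}
The last assertion is an analogue, for the susceptibility maximized over pinnings, of the mean-field bound of Glimm and Jaffe \cite{GJ}. Condition (b) resembles the Beale--Kato--Majda criterion \cite{BKM}. Following complex characteristics to propagate a radius of analyticity, as we do below, is also familiar from the Euler equation \cite{BB}.
\end{rema}

\subsection{Repulsive gases}

We return to the continuum. A \emph{profile} is a measurable function $x:\R^d\to[0,1]$ with bounded support. For a real activity $z\ge0$, let $\Var_z$ and $\Cov_z$ refer to the Gibbs point process with partition function $\Xi(z)$. For a bounded measurable $g$, let $N(g)$ be the sum of the values of $g$ at the particles.

\begin{theo}\label{theo:gas}
Let $\phi\ge0$ satisfy $C_f<\infty$, and let $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $K$ such that for every profile $x$, with $z=\lambda x$, and every real bounded $g$,
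\[\Var_zN(g)\le K\int zg^2.\]
\item[(ii)] There is $K$ such that for the same $z$ and all real bounded $g,g'$,
\[|\Cov_z(N(g),N(g'))|\le K\|g'\|_\infty\int z|g|.\]
\item[(iii)] There is $\rho>0$ such that for every profile $x$, every $s\in[0,\lambda]$ and every measurable complex $y$ with $\|y\|_\infty\le\rho$, the activity $z=x(s+y)$ satisfies
\[\Xi(z)\ne0\qquad\text{and}\qquad\big|D\log\Xi(z)[xg]\big|\le2\int x|g|\quad\text{for all bounded }g.\]
\end{enumerate}
When they hold, the pressure $p(s)=\lim|Q|^{-1}\log\Xi(s\mathbf 1_Q)$, taken along growing cubes $Q$ of volume $|Q|$, extends holomorphically to the open $\rho$-neighborhood of $[0,\lambda]$.
\end{theo}

The main implication is (i)$\Rightarrow$(iii). The proof gives $\rho$ explicitly in terms of $d,\lambda,K,C_f$ and the tails of $f$; we have not tried to optimize it. The way back uses Cauchy estimates, as in \cite{CLV,KVZ}.

\begin{rema}
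The Dirichlet form of the birth-and-death (Glauber) dynamics with unit death rate, evaluated at $N(g)$, is the expectation of $N(g^2)$. This is at most $\int zg^2$. So a spectral gap $c>0$, uniform over the activities $\lambda x$, gives (i) with $K=1/c$, and therefore gives absence of zeros.
\end{rema}

Let $\hat f(k)=\int f(u)e^{-ik\cdot u}\dd u$ and $\delta=-\inf\hat f$, so that $0\le\delta\le C_f$.

\begin{coro}\label{coro:fourier}
Let $\phi\ge0$ satisfy $C_f<\infty$. Properties (i)--(iii) hold whenever $\lambda\delta<1$, so the pressure is analytic on $[0,1/\delta)$. If $\hat f\ge0$, it is analytic on $[0,+\infty)$.
\end{coro}

\begin{rema}
The role of $\hat f$ was found by Kondratiev, Kuna and Ohlerich \cite{KKO}, who used it to prove a spectral gap. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJMPPS} deduced analyticity and mixing up to a threshold of this type, to our knowledge under a rapid decay assumption on $\phi$. We therefore claim no new range for hard spheres. The point of Corollary \ref{coro:fourier} is that it needs no rate of decay.

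For general $\phi$, the bounds to compare with are those of \cite{MP1,MP2}. Ours is not always better, since $\delta$ can be close to $C_f$. Here are two cases of interest.
\begin{enumerate}
\item If $d=3$ and $\phi$ is radial and non-increasing, then $f$ is a mixture of indicators of balls. Since $3(\sin k-k\cos k)/k^3\ge-0.0862$, we get analyticity up to $11.6/C_f$, against $e/C_f$ in \cite{MP1}. This covers all soft-sphere potentials $\|u\|_2^{-a}$ with $a>3$.
\item In any dimension and for any $a>d$, the function $f(u)=(1+\|u\|_2^2)^{-a/2}$ is a mixture of Gaussians, so $\hat f\ge0$. The corresponding potential decays like $\|u\|_2^{-a}$, and its pressure is analytic at every positive activity.
\end{enumerate}
\end{rema}

\begin{rema}
All three conditions in Theorem \ref{theo:gas} are uniform over profiles. We do not claim that the pressure of the homogeneous gas is singular where they first fail.
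\end{rema}

\section{Preliminaries}\label{sec:tools}

\subsection{Cauchy estimates}

Let $F$ be holomorphic near the polydisc $\{|y|\le\rho\}$, with $|F|\le M$ on it. Restriction to complex lines shows that the homogeneous Taylor component of degree $k$ is bounded by $M(|y|/\rho)^k$, whatever the dimension. If moreover $F(0)=0$ and $M=1$, then this and the Schwarz lemma give, for $|y|\le\theta\rho$ with $\theta<1$,
\begin{equation}\label{eq:schwarz}
|F(y)|\le\theta,\qquad|F(y)-DF(0)[y]|\le\frac{\theta^2}{1-\theta}.
\end{equation}

\subsection{One-sided derivatives}

The quantities we follow are maxima, so they need not be differentiable. We use
\[D^-q(s)=\limsup_{\eta\downarrow0}\frac{q(s)-q(s-\eta)}{\eta}.\]
This derivative is subadditive in $q$. If $q\ge\tilde q$ with equality at $s$, then $D^-q(s)\le D^-\tilde q(s)$.

\begin{prop}\label{prop:comparison}
Let $F$ be locally Lipschitz. Let $q$ be continuous on $[0,\lambda]$, with $D^-q\le F(q)$ on $(0,\lambda]$. If $\bar q$ solves $\bar q'=F(\bar q)$ on $[0,\lambda]$ and $q(0)\le\bar q(0)$, then $q\le\bar q$.
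\end{prop}

\begin{proof}
For small $\eta>0$, let $\bar q_\eta$ solve $\bar q_\eta'=F(\bar q_\eta)+\eta$ with $\bar q_\eta(0)=\bar q(0)+\eta$. At a first point where $q=\bar q_\eta$ we would have $D^-q\ge\bar q_\eta'>F(q)$. Hence $q<\bar q_\eta$, and we let $\eta\to0$.
\end{proof}

\subsection{Lattice approximation}\label{sec:lattice}

Let $h$ be the inverse of a positive integer. Define $f^h$ on $h\Z^d$ by $f^h(0)=1$ and, for $u\neq0$,
\[f^h(u)=h^{-2d}\int_{[0,h)^d}\int_{[0,h)^d}f(u+p-p')\dd p\dd p'.\]
Set $C=C_f+1$ and $\varepsilon(L)=\int f(u)\min\big(1,(|u|+1)/L\big)\dd u$. Then
\begin{equation}\label{eq:tails}
h^d\sum_uf^h(u)\le C,\qquad h^d\sum_uf^h(u)\min(1,|u|/L)\le\varepsilon(L).
\end{equation}
By dominated convergence, $\varepsilon(L)\to0$ as $L\to\infty$. This is all we shall use about the decay of $f$.

Let $Q$ be a half-open cube with integer vertices, and $V=Q\cap h\Z^d$. For $x\in[0,1]^V$, let $Z^x$ be the polynomial with pair weights $w_v=h^dx_v$ and $f_{uv}=f^h(u-v)$. We call these the \emph{lattice gases} on $V$. They have strength at most $C$, with $\nu_u=h^d$. They are stable under pinning:
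\begin{equation}\label{eq:closed}
(Z^x)_S=w_S\,Z^{x'},\qquad\text{where }x'_u=x_u\prod_{v\in S}(1-f_{uv}).
\end{equation}

Let $[u]$ be the lattice point with $u\in[u]+[0,h)^d$, and identify vectors indexed by $V$ with step functions on $Q$. Define $\Xi_h$ like $\Xi$, with $f^h([u]-[u'])$ in place of $f(u-u')$. Two points in the same cell contribute a factor $0$, so $Z^x(z)=\Xi_h(xz)$.

\begin{lemm}\label{lemm:limit}
The functions $\Xi_h$ and $\Xi$ are entire on $L^2(Q;\C)$. As $h\to0$, $\Xi_h$ and its Fr\'echet derivatives converge in norm to those of $\Xi$, uniformly on bounded sets.
\end{lemm}

\begin{proof}
Cell averages converge in $L^2$, and the diagonal cells of $Q^2$ have total measure $h^d|Q|$. Hence $f^h([u]-[u'])\to f(u-u')$ in $L^2(Q^2)$. Let $W_n^h$ and $W_n$ be the products over $i<j$ in the two series. All their factors lie in $[0,1]$, so $\|W_n^h-W_n\|_{L^2(Q^n)}$ tends to $0$. This norm, like those of $W_n^h$ and $W_n$, is at most $|Q|^{n/2}$. Thus both series are entire, and
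\[|\Xi_h(z)-\Xi(z)|\le\sum_n\|W_n^h-W_n\|_{L^2}\,\|z\|_{L^2}^n/n!\]
tends to $0$ uniformly on balls. Cauchy estimates handle the derivatives.
\end{proof}

\section{Derivatives of the densities}\label{sec:derivatives}

\subsection{Along the real axis}

Since $Z$ is multi-affine, differentiating a density amounts to pinning one more particle. For $u\in V_S$, wherever $Z_S$ and $Z_{S+u}$ are non-zero,
\begin{equation}\label{eq:basic}
\partial_uR_v(S,z)=\frac{\partial_vZ_{S+u}}{Z_S}-R_uR_v=R_u(S,z)\big(R_v(S+u,z)-R_v(S,z)\big).
\end{equation}
For a function $F$ of $S$, and possibly of other variables which are held fixed, set
\[\cN F(S)=\sum_{u\in V_S}r_u(S,s)\big(F(S+u)-F(S)\big).\]
This is the generator of the negative-fields localization of \cite{CE}. We only need that $\cN F\le0$ at a set $S$ where $F$ is maximal.

\begin{prop}\label{prop:real}
We have $\partial_sr=\cN r$ and $\partial_sH=\cN H+\operatorname{diag}(r)\Psi^2$.
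\end{prop}

\begin{proof}
Summing \eqref{eq:basic} over $u\in V_S$ gives the first formula. Apply $\partial_w$ to that sum before setting $z=s$. This gives
\[\partial_sH_{vw}=\cN H_{vw}+\sum_{u\in V_S}\big(r_v(S+u)-r_v(S)\big)H_{uw}.\]
By \eqref{eq:basic} the difference in parentheses is $H_{vu}/r_u$. So the last sum is $(H\Psi)_{vw}=r_v(\Psi^2)_{vw}$.
\end{proof}

\subsection{Off the real axis}

We work at points $s+y$ where no $Z_S$ vanishes, and we write $U_v=R_v(S,s+y)$. For $v\in V_S$ define
\[X_v=\frac{U_v}{r_v}-1,\qquad Y_v=X_v-(\Psi y)_v,\qquad b_v=1-\frac{r_v}{U_v},\]
and set all three to $0$ for other $v$. Thus $X$ is the relative variation of the density, $\Psi y$ is its linear part in $y$, and $Y$ is the remainder. Coordinatewise,
\begin{equation}\label{eq:b}
b=\frac{X}{1+X}=\Psi y+Y-\frac{X^2}{1+X}.
\end{equation}
Let $\cT$ denote differentiation in the variables $(s,y)$ in the direction $(1,-b)$. On functions that are holomorphic in $y$, it acts as $\partial_s-\sum_ub_u\partial_{y_u}$.

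\begin{prop}\label{prop:complex}
For all $v$,
\[(\cT-\cN)r_v=0,\qquad(\cT-\cN)(r_vX_v)=0,\qquad(\cT-\cN)(r_vY_v)=r_v\big(\Psi(b-\Psi y)\big)_v.\]
\end{prop}

\begin{proof}
The first identity is Proposition \ref{prop:real}. By \eqref{eq:basic},
\[\cT U_v=\sum_{u\in V_S}(1-b_u)\,\partial_uR_v=\sum_{u\in V_S}\frac{r_u}{U_u}\,U_u\big(U_v(S+u)-U_v(S)\big)=\cN U_v.\]
This gives the second identity, as $r_vX_v=U_v-r_v$. Finally, Proposition \ref{prop:real} gives $(\cT-\cN)(Hy)=H\Psi y-Hb$, and $r_vY_v=r_vX_v-(Hy)_v$.
\end{proof}

The direction $b$ is chosen so that the complex rates $U_u$ are replaced by the positive rates $r_u$. This makes a maximum principle available at complex activities.

\subsection{A formula for lattice gases}

\begin{lemm}\label{lemm:smoothing}
Consider a lattice gas $Z^x$ at $(\varnothing,s)$, and $v$ with $x_v>0$. Then
\begin{equation}\label{eq:rbounds}
e^{-Cs}h^dx_v\le r_v\le h^dx_v.
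\end{equation}
Set $x^t_u=(1-tf_{uv})x_u$, and let $r^t,\Psi^t$ refer to $Z^{x^t}$ at $(\varnothing,s)$. Then
\begin{equation}\label{eq:smoothing}
(\Psi y)_v=-\int_0^1\sum_u\frac{f_{uv}\,r_u^t}{1-tf_{uv}}\big(y_u+s(\Psi^ty)_u\big)\dd t.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq:closed}, $R_v(\varnothing,z)=h^dx_v\,Z^{x^1}(z)/Z^{x}(z)$. Since $x^1\le x$, the upper bound in \eqref{eq:rbounds} follows. Differentiating $\log Z^{x^t}(z)$ in $t$ gives, for $z$ near $s$,
\[\log R_v(\varnothing,z)=\log(h^dx_v)-\int_0^1\sum_u\frac{f_{uv}\,z_u\,\partial_u\log Z^{x^t}(z)}{1-tf_{uv}}\dd t.\]
The integrand is smooth up to $t=1$, because $\partial_uZ^{x^t}$ contains the factor $1-tf_{uv}$. Using $r_u^t\le h^d(1-tf_{uv})$ and \eqref{eq:tails} gives the lower bound. Differentiating at $z=s$ in the direction $y$ gives \eqref{eq:smoothing}.
\end{proof}

\section{From the formulas to differential inequalities}\label{sec:estimates}

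\subsection{A maximum principle}

For a real matrix $M$ indexed by $V$, let $M\circ\Psi$ be the entrywise product, and set
\[q_M(s)=\max_S\|M\circ\Psi(S,s)\|_r.\]
The next proposition says that, for the purpose of upper bounds, $\Psi$ behaves as if it solved $\Psi'=\Psi^2$.

\begin{prop}\label{prop:core}
For $s>0$,
\[D^-\chi\le\chi^2,\qquad D^-\sigma\le\sigma^2,\qquad D^-q_M\le\max_S\|M\circ\Psi^2\|_r.\]
Moreover all eigenvalues of all $\Psi(S,s)$ are at least $-\chi(0)$.
\end{prop}

\begin{proof}
Let $\sigma_-$ be defined like $\sigma$, with $-\Psi$ in place of $\Psi$. Each of $\chi,\sigma,\sigma_-,q_M$ is the least number $q(s)\ge0$ such that
\[\Phi(S):=\alpha(H(S,s))-q(s)\,\beta(r(S,s))\le0\]
for all $S$ and all pairs $(\alpha,\beta)$ of linear forms in a family that does not depend on $(S,s)$. These families are:
\begin{itemize}
\item for $\chi$, the pairs $\alpha(H)=(Hy)_v$, $\beta(r)=r_v$, with $y$ real and $|y|\le1$;
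\item for $\sigma$ and $\sigma_-$, the pairs $\alpha(H)=\pm y^\top Hy$, $\beta(r)=\|y\|_r^2$;
\item for $q_M$, the pairs $\alpha(H)=y^\top(M\circ H)y'$, $\beta(r)=\frac12(\|y\|_r^2+\|y'\|_r^2)$.
\end{itemize}
If $q(s)=0$, then $D^-q(s)\le0$ and there is nothing to prove. Otherwise choose $S,\alpha,\beta$ with $\beta(r)>0$ and $\Phi(S)=0$. Near $s$, the function $q$ lies above $\alpha(H(S,\cdot))/\beta(r(S,\cdot))$, and it touches it at $s$. Proposition \ref{prop:real} and $\cN\Phi(S)\le0$ then give
\[D^-q(s)\le\frac{\alpha(\partial_sH)-q\,\beta(\partial_sr)}{\beta(r)}=\frac{\cN\Phi(S)+\alpha(\operatorname{diag}(r)\Psi^2)}{\beta(r)}\le\frac{\alpha(\operatorname{diag}(r)\Psi^2)}{\beta(r)}.\]
For $\chi$, the right-hand side is $(\Psi^2y)_v\le\chi^2$. For $q_M$, it is at most $\|M\circ\Psi^2\|_r$. For $\sigma$, the optimal $y$ is an eigenvector on $V_S$, and we get $\sigma^2$. For $\sigma_-$ it is non-positive, so $\sigma_-(s)\le\sigma_-(0)\le\chi(0)$ by Proposition \ref{prop:comparison}.
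\end{proof}

\subsection{From the spectral susceptibility to the susceptibility}

The geometry of $\R^d$ enters through the following non-linear version of Wiener's lemma. The use of commutators with slowly varying functions comes from Sj\"ostrand's proof in the linear case \cite{Sj}.

\begin{prop}\label{prop:wiener}
Let $K\ge C$, and assume that $\sigma\le K$ on $[0,\lambda]$ for all lattice gases on $V$. Let $L$ be a positive integer such that
\begin{equation}\label{eq:L}
2\cdot5^d\,e^{(2+3^{d+1})K\lambda}\,\varepsilon(L)\le K.
\end{equation}
Then $\chi\le2C+4\lambda K(12L)^d$ on $[0,\lambda]$ for all lattice gases on $V$.
\end{prop}

\begin{proof}
Write $\varepsilon=\varepsilon(L)$, and fix $x$ during the first two steps. By \eqref{eq:initial} and Proposition \ref{prop:core}, the eigenvalues of $\Psi$ lie in $[-C,K]$. Hence $\|\Psi\|_r\le K$.

At $s=0$, the matrix of $\Psi$ in the normalized coordinate basis is $-\sqrt{r_v}f_{uv}\sqrt{r_u}$, and $r_u\le h^d$. So Young's convolution inequality gives
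\begin{equation}\label{eq:young}
q_M(0)\le h^d\sum_uf^h(u)m(u)\qquad\text{whenever }|M_{vu}|\le m(u-v).
\end{equation}

\emph{Step 1: commutators.} Let $\omega:h\Z^d\to[0,1]$ be $(1/L)$-Lipschitz, and take $M_{vu}=\omega_v-\omega_u$. Viewing $\omega$ as a diagonal matrix, we have $M\circ\Psi=[\omega,\Psi]$ and
\[M\circ\Psi^2=[\omega,\Psi]\Psi+\Psi[\omega,\Psi].\]
Thus $D^-q_M\le2Kq_M$. Also $q_M(0)\le\varepsilon$, by \eqref{eq:young} and \eqref{eq:tails}. By comparison, $\|[\omega,\Psi]\|_r\le e^{2K\lambda}\varepsilon$ for all $S$ and all $s\le\lambda$.

\emph{Step 2: blocks.} For $i,j\in\Z^d$, let $B_i=Li+[0,L)^d$ and
\[k_j(s)=\max_{i,S}\|\mathbf 1_{B_i}\Psi(S,s)\mathbf 1_{B_{i+j}}\|_r.\]
Only finitely many $k_j$ are non-zero, and $k_j\le K$. If $|j|\ge2$, the function $\omega=(1-\operatorname{dist}(\cdot,B_i)/L)_+$ equals $1$ on $B_i$ and $0$ on $B_{i+j}$. The corresponding blocks of $\Psi$ and $[\omega,\Psi]$ then coincide, so $k_j\le e^{2K\lambda}\varepsilon$. Set
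\[T(s)=5^de^{2K\lambda}\varepsilon+\sum_{|j|\ge3}k_j(s),\qquad\text{so that}\quad\sum_{|j|\le1}k_j\le3^dK,\quad\sum_{|j|\ge2}k_j\le T.\]
Proposition \ref{prop:core} gives $D^-k_j\le\sum_{j'+j''=j}k_{j'}k_{j''}$. When $|j|\ge3$, one of $j',j''$ has norm at least $2$. Summing over these $j$ gives the closed inequality
\[D^-T\le2\cdot3^dK\,T+T^2.\]

By \eqref{eq:young}, $k_j(0)$ is at most the sum of $h^df^h(u)$ over $u\in Lj+(-L,L)^d$. Each $u$ lies in at most $2^d$ of these boxes, and $|u|\ge L$ when $|j|\ge3$. Hence $T(0)\le2\cdot5^de^{2K\lambda}\varepsilon$. Consider the solution of the corresponding differential equation with this last initial value. It grows at exponential rate at most $3^{d+1}K$ as long as it is below $K$, so by \eqref{eq:L} it stays at most $K$ on $[0,\lambda]$.

Therefore $T\le K$, and $\sum_jk_j\le4^dK$. If $|y|\le1$, then $\|\mathbf 1_{B_i}y\|_r\le L^{d/2}$ for all $i$, and we obtain
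\begin{equation}\label{eq:local}
\|\mathbf 1_{B_i}\Psi y\|_r\le4^dKL^{d/2}.
\end{equation}

\emph{Step 3: single sites.} Let $A$ be the supremum of $|(\Psi(\varnothing,s)y)_v|$ over all $x\in[0,1]^V$, $s\le\lambda$, $v\in V$ and real $|y|\le1$. It is finite: when $x_v>0$, the quantity is a derivative of $\log(Z^{x^1}/Z^x)$, which is continuous on a compact set of parameters. By \eqref{eq:closed}, $A$ bounds $\chi$ on $[0,\lambda]$ for all lattice gases on $V$.

We estimate the right-hand side of \eqref{eq:smoothing}, using $r_u^t\le h^d(1-tf_{uv})$. The terms containing $y_u$ contribute at most $C$. Among the remaining terms, those with $u$ outside the $3^d$ blocks around $v$ have $|u-v|\ge L$, and they contribute at most $\lambda\varepsilon A$. On each of the $3^d$ nearby blocks $B$, the Cauchy--Schwarz inequality and \eqref{eq:local} give
\[\sum_{u\in B}\frac{r_u^t\,|(\Psi^ty)_u|}{1-tf_{uv}}\le\Big(\frac{L^d}{1-t}\Big)^{1/2}4^dKL^{d/2}.\]
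The integral of the right-hand side over $t\in[0,1]$ is $2\cdot4^dKL^d$. Hence
\[A\le C+\lambda\varepsilon A+2\lambda K(12L)^d.\]
Finally \eqref{eq:L} implies $\lambda\varepsilon\le\frac12K\lambda e^{-K\lambda}\le\frac12$, and the claim follows.
\end{proof}

\section{Completion of the proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{theo:radius}]
We may assume $V_\varnothing\neq\varnothing$. Then $\chi>0$, because $\Psi_{vv}=-r_v$. Set
\[J(s)=\int_0^sE^2,\qquad\theta=\frac{\rho_0}{4\rho_0+8J(\lambda)}\le\frac14,\]
and define on $[0,\lambda]$
\[\xi(s)=\theta\Big(1+\frac{1+s/\lambda}{20}\Big),\qquad\mu(s)=\theta^2\big(4E(s)-2\big),\qquad\rho(s)=\frac{\theta\rho_0-4\theta^2J(s)}{E(s)}.\]
We have $\xi'>0$ and $\theta<\xi\le1.1\,\theta$. The other two functions solve
\begin{equation}\label{eq:system}
\mu'=\chi\,(\mu+2\theta^2),\qquad-\rho'=\chi\rho+\mu+2\theta^2.
\end{equation}
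Since $4\theta J\le\rho_0/2$, we have $\rho(s)\ge\theta\rho_0/(2E(\lambda))=\rho_*$. In particular $\rho$ is positive and decreasing.

Let $\cD(t)$ be the compact set $\{(s,y):0\le s\le t,\ |y|\le\rho(s)\}$. Call $t$ \emph{good} if, on $\cD(t)$, no $Z_S(s+y)$ vanishes and
\[|X_v|<\xi(s),\qquad|Y_v|<\mu(s)\qquad\text{for all }S,v.\]
As $\xi<1/2$, it suffices to show that $\lambda$ is good. The time $0$ is good by \eqref{eq:schwarz}, because $\rho(0)=\theta\rho_0$ and $\theta^2/(1-\theta)<2\theta^2$. By compactness, the good times form an interval that is open in $[0,\lambda]$. Assume that there is a first time $t\in(0,\lambda]$ which is not good.

By continuity, $|Z_{S+v}|\le2r_v|Z_S|$ on $\cD(t)$ for all $S$ and $v\in V_S$. A zero of $Z_S$ would thus be a zero of $Z_{S'}\equiv w_{S'}$ for a maximal admissible $S'\supset S$, which is impossible. So no $Z_S$ vanishes on $\cD(t)$, and $|X|\le\xi$, $|Y|\le\mu$ there. Since $t$ is not good, there are $S$, $v\in V_S$ and $|y|\le\rho(t)$ such that $|X_v|=\xi(t)$ or $|Y_v|=\mu(t)$ at $(S,t,y)$.

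At this point, $|X_u^2/(1+X_u)|\le1.21\,\theta^2/0.725<2\theta^2$ for all $u$. By \eqref{eq:b} and \eqref{eq:system},
\begin{equation}\label{eq:strict}
|b-\Psi y|<\mu+2\theta^2,\qquad|b|<-\rho'(t).
\end{equation}
According to the case, let
\[\Phi=\re(\zeta\,r_vX_v)-\xi\,r_v\qquad\text{or}\qquad\Phi=\re(\zeta\,r_vY_v)-\mu\,r_v,\]
where the unimodular constant $\zeta$ is chosen so that $\Phi(S,t,y)=0$.

The function $\Phi$ is non-positive on $\cD(t)$ for every admissible set, so $\cN\Phi\le0$ at $(S,t,y)$. By the second inequality in \eqref{eq:strict}, the point $(t-\eta,y+\eta b)$ lies in $\cD(t)$ for small $\eta>0$, so $\cT\Phi\ge0$ at $(S,t,y)$. Therefore $(\cT-\cN)\Phi\ge0$ there.

But Proposition \ref{prop:complex} gives $(\cT-\cN)\Phi=-\xi'r_v<0$ in the first case. In the second case it gives
\[(\cT-\cN)\Phi\le r_v\big(\chi\,|b-\Psi y|-\mu'\big)<0,\]
by \eqref{eq:system} and \eqref{eq:strict}. This contradiction shows that $\lambda$ is good.
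\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:growth}]
Apply the Cauchy estimates to $R_v(S,s+\cdot)-r_v(S,s)$, multiply by $y_v$ and sum over $v$. This gives the first bound. The other two follow from Propositions \ref{prop:core} and \ref{prop:comparison}, by solving $\bar q'=\bar q^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:criterion}]
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{theo:radius}. Under (c), the Cauchy estimates give $\chi\le2/\rho$.

Assume now only the non-vanishing in (c), and that the non-zero densities are at least $c>0$. We argue as in \cite{CLV}. Let $|y|\le\rho/2$ and $|\zeta|\le\rho/2$. Adding $\zeta$ to $y_v$ multiplies $Z_S(s+y)$ by $1+\zeta R_v(S,s+y)$, which is therefore non-zero. Hence $|R_v(S,s+y)|\le2/\rho$, and the Cauchy estimates give $\chi\le4/(c\rho^2)$.

Finally, suppose that the supremum of $\chi(s)$ is less than $1/(\lambda_c-s)$ for some $s<\lambda_c$. Then Theorem \ref{theo:growth} gives (a) for some $\lambda>\lambda_c$, a contradiction.
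\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gas}]
For a real activity $z$, the expectation of $e^{N(g)}$ is $\Xi(ze^g)/\Xi(z)$. Hence
\begin{equation}\label{eq:cov}
\Cov_z(N(g),N(g'))=D\log\Xi(z)[zgg']+D^2\log\Xi(z)[zg,zg'].
\end{equation}
Since $\phi\ge0$, the linear form $D\log\Xi(z)$ has a density with values in $[0,1]$.

\emph{From (i) to a bound on $\sigma$.} Fix a cube $Q$ as in Section \ref{sec:lattice}. On non-negative activities, $\Xi$ and $\Xi_h$ are at least $1$. So by Lemma \ref{lemm:limit}, for $h$ small enough depending on $Q$, the Hessians of $\log\Xi_h$ and $\log\Xi$ on $L^2(Q)$ differ by at most $1/\lambda$ in norm, at every activity $0\le z\le\lambda$ supported in $Q$. With (i) and \eqref{eq:cov}, this gives
\[D^2\log\Xi_h(z)[zg,zg]\le(K+1)\int zg^2.\]
Take step functions $z=sx$ and $g=y$. By \eqref{eq:rbounds}, the lattice gas $Z^x$ satisfies
\[s\,y^\top H(\varnothing,s)y\le(K+1)e^{C\lambda}\|y\|_r^2.\]
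By \eqref{eq:closed}, it follows that $\sigma(s)\le(K+1)e^{C\lambda}/s$ for $0<s\le\lambda$. For $s\le1/(2C)$ we use instead $\sigma(s)\le\chi(s)\le2C$, which follows from \eqref{eq:initial} and Theorem \ref{theo:growth}. With $K'=2C(K+1)e^{C\lambda}$ we have shown:
\begin{equation}\label{eq:star}
\text{for each $Q$ and all small $h$, all lattice gases satisfy $\sigma\le K'$ on $[0,\lambda]$.}
\end{equation}

\emph{From \eqref{eq:star}, with any $K'\ge C$, to (iii).} Since $\varepsilon(L)\to0$, we can choose $L$ satisfying \eqref{eq:L} with $K'$ in place of $K$. Proposition \ref{prop:wiener} gives $\chi\le A:=2C+4\lambda K'(12L)^d$. The conclusion of Theorem \ref{theo:radius} then holds with the radius
\[\rho=\frac{\rho_0^2\,e^{-3A\lambda}}{8(\rho_0+2\lambda)},\qquad\rho_0=\frac1{3C},\]
which depends neither on $Q$ nor on $h$. So for $s\in[0,\lambda]$ and $|y|\le\rho$ we have $|\partial_v\log Z^x(s+y)|\le2h^dx_v$. Integrating from $s$ to $s+y$ gives $|Z^x(s+y)|\ge e^{-2\rho|Q|}$.

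Now let $x,y,g$ be measurable functions as in (iii). Choose $Q$ containing the support of $x$, and let $x_h,y_h,g_h$ be the cell averages on $Q$. They obey the same pointwise bounds as $x,y,g$, and converge to them in $L^2(Q)$. With $z_h=x_h(s+y_h)$, we have just proved
\[|\Xi_h(z_h)|\ge e^{-2\rho|Q|},\qquad|D\Xi_h(z_h)[x_hg_h]|\le2\,|\Xi_h(z_h)|\int x_h|g_h|.\]
Both inequalities pass to the limit by Lemma \ref{lemm:limit}. This proves (iii).

\emph{From (iii) to (ii).} Let $\|g'\|_\infty\le1$. The holomorphic function $\zeta\mapsto D\log\Xi(x(\lambda+\zeta g'))[xg]$ is bounded by $2\int x|g|$ on the disc $|\zeta|\le\rho$. Cauchy's estimate and \eqref{eq:cov} give (ii) with $K=1+2\lambda/\rho$.

\emph{From (ii) to (i).} Let $g=\sum g_i\mathbf 1_{A_i}$ be a simple function with disjoint $A_i$, and let $c_{ij}=\Cov_z(N(\mathbf 1_{A_i}),N(\mathbf 1_{A_j}))$. Property (ii) gives $\sum_j|c_{ij}|\le K\int_{A_i}z$. Therefore
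\[\Var_zN(g)\le\frac12\sum_{i,j}|c_{ij}|(g_i^2+g_j^2)\le K\int zg^2.\]
A general bounded $g$ is a uniform limit of simple functions.

\emph{The pressure.} For real $s\ge0$, the set function $B\mapsto\log\Xi(s\mathbf 1_B)$ is translation invariant and lies between $0$ and $s|B|$. It is subadditive because $\phi\ge0$. Hence the limit $p(s)$ exists. By (iii), the functions $z\mapsto|Q|^{-1}\log\Xi(z\mathbf 1_Q)$ are holomorphic on the open $\rho$-neighborhood of $[0,\lambda]$, which is convex. They vanish at $0$ and their derivatives are bounded by $2$. Vitali's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:fourier}]
By Plancherel's theorem, $\iint f(u-u')g(u)g(u')\ge-\delta\int g^2$ for real $g\in L^2$. Apply this to step functions. Replacing the diagonal cell averages by $f_{vv}=1$ can only increase the quadratic form, so
\[\sum_{u,v}f_{uv}\,g_ug_v\ge-\delta h^{-d}\sum_ug_u^2.\]
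Take $g_u=r_u(S,0)y_u$, and use \eqref{eq:initial} and $r_u\le h^d$. We get $y^\top H(S,0)y\le\delta\|y\|_r^2$. Thus $\sigma(0)\le\delta$ for every lattice gas. Theorem \ref{theo:growth} gives $\sigma\le\delta/(1-\lambda\delta)$ on $[0,\lambda]$. So \eqref{eq:star} holds with $K'=\max\big(C,\delta/(1-\lambda\delta)\big)$, and we have seen that this implies (iii).
\end{proof}

\begin{thebibliography}{GJMPPS}

\bibitem[AASV]{AASV} Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, \emph{Fractionally log-concave and sector-stable polynomials: counting planar matchings and more}, STOC 2021.

\bibitem[AKV]{AKV} N. Anari, F. Koehler and T.-D. Vuong, \emph{Trickle-down in localization schemes and applications}, STOC 2024.

\bibitem[ALO]{ALO} N. Anari, K. Liu and S. Oveis Gharan, \emph{Spectral independence in high-dimensional expanders and applications to the hardcore model}, FOCS 2020.

\bibitem[BB]{BB} C. Bardos and S. Benachour, \emph{Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $\R^n$}, Ann. Scuola Norm. Sup. Pisa 4 (1977).

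\bibitem[BKM]{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984).

\bibitem[CCCYZ]{CCCYZ} X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang, \emph{Rapid mixing on random regular graphs beyond uniqueness}, FOCS 2025.

\bibitem[CE]{CE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, FOCS 2022.

\bibitem[CLV]{CLV} Z. Chen, K. Liu and E. Vigoda, \emph{Spectral independence via stability and applications to Holant-type problems}, TheoretiCS (2024), article 16; arXiv:2106.03366.

\bibitem[DIS]{DIS} M. Duneau, D. Iagolnitzer and B. Souillard, \emph{Decrease properties of truncated correlation functions and analyticity properties for classical lattices and continuous systems}, Comm. Math. Phys. 31 (1973).

\bibitem[DS]{DS} R. L. Dobrushin and S. B. Shlosman, \emph{Completely analytical interactions: constructive description}, J. Stat. Phys. 46 (1987).

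\bibitem[GJ]{GJ} J. Glimm and A. Jaffe, \emph{$\varphi^4_2$ quantum field model in the single-phase region: differentiability of the mass and bounds on critical exponents}, Phys. Rev. D 10 (1974).

\bibitem[GJMPPS]{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, preprint, 2026.

\bibitem[K]{K} B. R. Kloeckner, \emph{Effective perturbation theory for simple isolated eigenvalues of linear operators}, arXiv preprint, 2017; J. Operator Theory 81 (2019).

\bibitem[KKO]{KKO} Y. Kondratiev, T. Kuna and N. Ohlerich, \emph{Spectral gap for Glauber type dynamics for a special class of potentials}, Electron. J. Probab. 18 (2013).

\bibitem[KVZ]{KVZ} A. Kuchukova, S. S. Vempala and D. J. Zhang, \emph{Sampling sphere packings with continuum Glauber dynamics}, arXiv:2601.18748.

\bibitem[LWYY]{LWYY} J. Liu, C. Wang, Y. Yin and Y. Yu, \emph{Phase transitions via complex extensions of Markov chains}, arXiv:2411.06857.

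\bibitem[MP1]{MP1} M. Michelen and W. Perkins, \emph{Analyticity for classical gasses via recursion}, Comm. Math. Phys. 399 (2023).

\bibitem[MP2]{MP2} M. Michelen and W. Perkins, \emph{Potential-weighted connective constants and uniqueness of Gibbs measures}, arXiv preprint, 2021.

\bibitem[PRR]{PRR} H. Peters, G. Regts and J. Reppekus, \emph{Decay of correlations and zeros for the hard-core model}, arXiv:2603.17858.

\bibitem[R]{Ruelle} D. Ruelle, \emph{Statistical mechanics: rigorous results}, Benjamin, 1969.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire \'Equations aux d\'eriv\'ees partielles, \'Ecole polytechnique, 1994--1995.

\bibitem[SS]{SS} S. Shao and K. Shi, \emph{Coupling independence implies zero-freeness}, arXiv:2610.12456.

\bibitem[SZ]{SZ} D. W. Stroock and B. Zegarli\'nski, \emph{The logarithmic Sobolev inequality for discrete spin systems on a lattice}, Comm. Math. Phys. 149 (1992).

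\bibitem[YL]{YL} C. N. Yang and T. D. Lee, \emph{Statistical theory of equations of state and phase transitions. I}, Phys. Rev. 87 (1952).

\end{thebibliography}

\end{document}
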